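\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\nablaH}{\nabla_{\mathrm{H}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\smallskip\noindent\emph{Step #1} (#2).}

\title[Non-uniqueness of smooth solutions to the primitive equations]{Non-Uniqueness of Smooth Solutions to the Forced Primitive Equations without Horizontal Viscosity}
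\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the primitive equations with temperature, either inviscid or with vertical dissipation only. Analytic solutions are unique, whereas the known counterexamples to uniqueness are weak solutions. This article shows that, under smooth forcing, uniqueness fails for classical solutions as well. Two $\rC^\infty$-solutions emanate from the state of rest, and for all positive times both are stably stratified with arbitrarily large Richardson number. In the presence of rotation, uniqueness even fails in every Gevrey class of order $s>1$, and this range is optimal. The proof rests on an exact reduction to a wave equation for the first baroclinic mode. Its error terms are absorbed by integration along streamlines.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Large-scale flows of the ocean and the atmosphere are close to hydrostatic balance, and they are commonly described by the primitive equations. The mathematical study of this system goes back to Lions, Temam and Wang \cite{LTW}. Cao and Titi \cite{CT} proved that the viscous equations are globally strongly well-posed, and Cao, Li and Titi \cite{CLT} showed that horizontal viscosity and diffusivity suffice for this conclusion. In particular, smooth solutions of these systems are unique. For Leray-Hopf solutions of the viscous system, non-uniqueness was obtained recently by Tan \cite{Tan}.

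Without horizontal viscosity, the vertical velocity and the pressure gradient each lose one horizontal derivative. The inviscid system is locally well-posed for analytic data by the work of Kukavica, Temam, Vicol and Ziane \cite{KTVZ}; see \cite{GILT,LLT} for the effects of rotation and vertical viscosity. For two-dimensional homogeneous flows, analyticity can be replaced by convexity of the velocity profile \cite{Bre,MW}. In general, solutions do not depend on the data in a H\"older continuous way in Sobolev spaces. We refer to Renardy \cite{Ren}, Han-Kwan and Nguyen \cite{HKN}, and Ibrahim, Lin and Titi \cite{ILT}. Bianchini, Coti Zelati and Ertzbischoff \cite{BCE} proved ill-posedness and the failure of the hydrostatic limit near certain stably stratified shear flows whose Richardson number lies below the Miles-Howard threshold $\frac14$.

These instability results compare solutions with \emph{different} data. Distinct solutions with the \emph{same} data have been constructed by convex integration, by Chiodaroli and Mich\'alek \cite{CM} and by Boutros, Markfelder and Titi \cite{BMT1,BMT2}. They are weak solutions of low regularity. To our knowledge, it has remained open whether smooth, non-analytic solutions are determined by their data. The energy argument that settles this question for the Euler equations does not apply, due to the loss of derivatives.

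The purpose of this article is to answer the question in the negative for the forced system. We construct an arbitrarily small, smooth force and heat source for which the primitive equations have \emph{two $\rC^\infty$-solutions starting from rest}, see Theorem~\ref{thm:main}. Shear instability plays no role here: both solutions satisfy the Miles-Howard condition for $t>0$ with an arbitrarily large margin. For rotating fluids, Theorem~\ref{thm:gevrey} gives non-uniqueness in \emph{every Gevrey class of order $s>1$}. On the Gevrey scale, analyticity is thus the exact threshold for uniqueness. As in the results of Vishik \cite{Vis} and Albritton, Bru\'e and Colombo \cite{ABC} on the Euler and Navier-Stokes equations, the forcing is part of the construction. Here, however, the forcing and the solutions are smooth up to and including the initial time.

Let us outline the proof. We look for solutions of the form ``background $\pm$ wave'', where the wave solves the equations linearized at the background. The quadratic terms then agree for both signs and become part of the forcing. This device is due to Golovkin \cite{Gol}, see also \cite{DM}. We take a barotropic background velocity and a wave in the first baroclinic mode, and arrive at a scalar wave equation in one space dimension.

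A solution of this equation with vanishing Cauchy data is obtained by passing through infinitely many wave numbers in finite time. Each mode is switched on or off while it is exponentially smaller than another one. This scheme originates in the linear counterexamples of Pli\'s and Cohen, see \cite[Section~13.6]{Hor}. Its hyperbolic version, based on parametric resonance, is due to Colombini, Jannelli and Spagnolo \cite{CJS}, see also \cite{CS}. Examples of analytic nonlinear systems with non-unique smooth solutions were given by M\'etivier \cite{Met}.

In \cite{CJS}, the switching errors are absorbed by a freely chosen potential. Without rotation, no such term is available to us. We absorb the errors into the background temperature instead, which means solving a transport equation along the closed streamlines of the wave. Every streamline gives a solvability condition, and the stagnation points may produce logarithmic singularities. We deal with both by making the wave symmetric within each of its cells whenever a mode is switched. With rotation, the barotropic vorticity does act as a potential. It has to have mean zero, however, and the errors must be made divisible by a real wave that has zeros. Two explicit nonlinear corrections achieve this without any cut-off in space, and this yields the full Gevrey range.

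The plan of the article is as follows. Section~\ref{sec:prelim} introduces the equations, and Section~\ref{sec:main} contains the main results. In Section~\ref{sec:reduced}, we derive the reduced problem and solve the transport equation. The transfer from one wave number to the next is carried out in Section~\ref{sec:transfer} and iterated in Section~\ref{sec:nonunique}. Section~\ref{sec:gevrey} is devoted to Gevrey classes.

\section{Preliminaries}\label{sec:prelim}

Let $\T=\R/2\pi\mathbb{Z}$ and $\Omega=\T^2\times(0,\pi)$, with coordinates $(x,y,z)$, and let $0<T<\infty$. We write $\nablaH=(\partial_x,\partial_y)$ and $v^\perp=(-v_2,v_1)$. The primitive equations without horizontal dissipation read as
\begin{equation}\label{eq:PE}\tag{PE}
\left\{
\begin{aligned}
\dt v+u\cdot\nabla v+fv^\perp+\nablaH p-\nu\dz^2v&=F, &&\text{on }(0,T)\times\Omega,\\
\dz p&=\theta, &&\text{on }(0,T)\times\Omega,\\
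\operatorname{div}u&=0, &&\text{on }(0,T)\times\Omega,\\
\dt\theta+u\cdot\nabla\theta-\kappa\dz^2\theta&=Q, &&\text{on }(0,T)\times\Omega.
\end{aligned}
\right.
\end{equation}
Here $u=(v,w)$ is the velocity, $p$ the pressure, $\theta$ the temperature, and $f\in\R$ the Coriolis parameter. The constants $\nu,\kappa\ge0$ are the vertical viscosity and diffusivity. On $\{z=0\}\cup\{z=\pi\}$ we impose
\begin{equation}\label{eq:bc}
w=0,\qquad \dz v=0\ \text{ if }\nu>0,\qquad \theta=\theta_b\ \text{ if }\kappa>0,
\end{equation}
and the initial condition is
\begin{equation}\label{eq:ic}
(v,\theta)|_{t=0}=0.
\end{equation}
We call $(F,Q,\theta_b)$ the \emph{data}. A \emph{smooth solution} is a triple $(u,p,\theta)$ in $\rC^\infty([0,T]\times\overline\Omega)$ that satisfies \eqref{eq:PE}, \eqref{eq:bc} and \eqref{eq:ic}. It is stably stratified where $\dz\theta>0$, and its Richardson number is $\dz\theta/|\dz v|^2$. Throughout the article, we assume that
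\begin{equation}\label{eq:assu}
f=0\quad\text{or}\quad\nu=\kappa.
\end{equation}
This includes the inviscid equations with arbitrary $f$.

For $s\ge1$, the Gevrey class $\rG^s$ consists of the smooth functions $\varphi$ with $|\partial^\alpha\varphi|\le C^{|\alpha|+1}(|\alpha|!)^s$ for some $C$ and all multi-indices $\alpha$ in time and space. On compact domains it is stable under products, differentiation and integration, and $\rG^1$ is the analytic class. The norms $\|\cdot\|_{\rC^N}$ also refer to all variables, including time.

We fix a smooth function $\chi\colon\R\to[0,1]$ with $\chi=0$ near $(-\infty,0]$ and $\chi=1$ near $[1,\infty)$. The subscripts $t$, $x$ and $z$ denote partial derivatives.

\section{Main results}\label{sec:main}

Our first theorem concerns stably stratified flows.

\begin{thm}[Non-uniqueness of smooth solutions]\label{thm:main}\mbox{}\\
Assume \eqref{eq:assu}, and let $T,M>0$ and $N\in\N$. Then there exist smooth data $(F,Q,\theta_b)$, of $\rC^N$-norm at most $1/M$ and vanishing to infinite order at $t=0$, which admit two smooth solutions $(u^\pm,p^\pm,\theta^\pm)$ with the following properties.
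\begin{enumerate}[(i)]
\item For no $t\in(0,T]$ do $v^+$ and $v^-$ coincide on $(0,t)\times\Omega$.
\item On $(0,T]\times\overline\Omega$, we have $\dz\theta^\pm>0$ and $\dz\theta^\pm\ge M|\dz v^\pm|^2$.
\item The translation $x\mapsto x+\pi$ leaves the data invariant and interchanges the two solutions.
\end{enumerate}
\end{thm}

For rotating fluids, the regularity can be taken arbitrarily close to analytic.

\begin{thm}[Non-uniqueness in Gevrey classes]\label{thm:gevrey}\mbox{}\\
Let $f\ne0$, $\nu=\kappa\ge0$, $T>0$ and $s>1$. Then there exist data of class $\rG^s$, vanishing to infinite order at $t=0$, which admit two solutions in $\rG^s([0,T]\times\overline\Omega)$ with property {\rm(i)} of Theorem~\ref{thm:main}.
\end{thm}

\begin{rem}
(i) Theorem~\ref{thm:gevrey} is false for $s=1$. Indeed, $w$ and $\nablaH p$ can be recovered at each time from $v$, $\theta$ and $F$. The equations therefore determine all derivatives of $(v,\theta)$ at $t=0$, and hence an analytic solution.

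(ii) All solutions constructed are independent of $y$, and $\theta_b$ depends only on time on each boundary component. If $f=0$, then also $v_2^\pm=F_2=0$. For $f=\nu=\kappa=0$, Theorem~\ref{thm:main} thus applies to the forced version of the two-dimensional hydrostatic Euler-Boussinesq system of \cite{BCE}.

(iii) We make no claim about the unforced equations. The stratification in Theorem~\ref{thm:main} degenerates at $t=0$, so the theorem does not decide the well-posedness problem for strictly stratified initial data stated in \cite{BCE,BD}. The solutions in Theorem~\ref{thm:gevrey} are not stably stratified.
\end{rem}

The construction can be reversed and repeated in time. In particular, backward uniqueness fails too.

\begin{cor}[A continuum of solutions]\label{cor:continuum}\mbox{}\\
Assume \eqref{eq:assu}. There exist smooth data admitting a continuum of smooth solutions with pairwise distinct velocities, all of which vanish at $t=T$.
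\end{cor}

Finally, we consider two standard regularizations with a parameter $\eps>0$. In the non-hydrostatic system, the equation $\dz p=\theta$ is replaced by
\[
\eps^2(\dt w+u\cdot\nabla w-\nu\dz^2w)+\dz p=\theta.
\]
In the horizontally viscous system, $-\eps(\partial_x^2+\partial_y^2)v$ is added to the left-hand side of the first equation in \eqref{eq:PE}.

\begin{cor}[Singular limits]\label{cor:limits}\mbox{}\\
Take the data from Theorem~\ref{thm:main}, and let $t\in(0,T]$. Neither $v^+$ nor $v^-$ is the distributional limit on $(0,t)\times\Omega$ of horizontal velocities of smooth solutions to one of these regularized systems with the same data, subject to \eqref{eq:bc} and \eqref{eq:ic}.
\end{cor}

\section{The reduced problem and the transport equation}\label{sec:reduced}

Let $m\in\R$. A quadruple of smooth functions $g(t,x)$, $R(t,x)$, $\Theta(t,x,z)$, $\zeta(t,x)$, where $x\in\T$ and $z\in[0,\pi]$, is called \emph{admissible} if $\int_\T\zeta\dd x=0$ and
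\begin{align}
g_{tt}+(m+f\zeta)g&=R_{xx},\label{eq:W}\\
g_x\Theta_z\sin z-g\,\Theta_x\cos z&=R_x\sin z.\label{eq:T}
\end{align}
Both equations are preserved when $(g,R)$ is multiplied by a constant. For fixed $g$, equation \eqref{eq:T} is linear in $(R,\Theta)$. For every function $a(t)$, it is solved by
\begin{equation}\label{eq:uniform}
R=a(t)g,\qquad \Theta=a(t)\bigl(z-\tfrac\pi2\bigr).
\end{equation}

\begin{lem}[Reduction]\label{lem:reduction}
Assume \eqref{eq:assu}, and set $m=f^2-\frac14(\nu-\kappa)^2$ and $\gamma=\frac12(\nu+\kappa)$. Let $(g,R,\Theta,\zeta)$ be admissible on $[0,T]$ and vanish to infinite order at $t=0$. Put $G=\e^{-\gamma t}g$, let $b$ be the primitive of $\zeta$ in $x$ with mean zero, and define $B$ and $P$ by
\begin{equation}\label{eq:BP}
B_t+\nu B=-(f+\zeta)G,\qquad P_t+\kappa P=-\e^{-\gamma t}R_x,\qquad (B,P)|_{t=0}=0.
\end{equation}
Then
\begin{equation}\label{eq:ansatz}
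\begin{aligned}
u^\pm&=(0,b,0)\pm(G\cos z,\ B\cos z,\ -G_x\sin z),\\
\theta^\pm&=\Theta\mp P\sin z,\qquad p^\pm=\int_0^z\Theta\dd z'\pm P\cos z
\end{aligned}
\end{equation}
are smooth solutions for the same smooth data, and these data vanish to infinite order at $t=0$. If the quadruple is of class $\rG^s$, so are the solutions and the data.
\end{lem}

\begin{proof}
Write \eqref{eq:ansatz} as $(\bar u,\bar p,\Theta)\pm(\tilde u,\tilde p,\tilde\theta)$. The second and third equations of \eqref{eq:PE} are clear, as are \eqref{eq:ic} and \eqref{eq:bc} with $\theta_b=\Theta$. Nothing depends on $y$, so $\bar u\cdot\nabla=b\,\partial_y$ annihilates every function involved. The terms of the other two equations that do not depend on the sign are
\begin{equation}\label{eq:data}
F:=\dt\bar v+f\bar v^\perp+\nablaH\bar p+\tilde u\cdot\nabla\tilde v,\qquad
Q:=\dt\Theta-\kappa\dz^2\Theta+\tilde u\cdot\nabla\tilde\theta.
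\end{equation}
The terms that change sign are
\begin{gather*}
(G_t+\nu G-fB+P_x)\cos z,\qquad \bigl(B_t+\nu B+(f+\zeta)G\bigr)\cos z,\\
-(P_t+\kappa P)\sin z+G\,\Theta_x\cos z-G_x\Theta_z\sin z.
\end{gather*}
The last two vanish by \eqref{eq:BP} and \eqref{eq:T}. For the first one, set $Y=G_t+\nu G-fB+P_x$. Since $f\kappa=f\nu$, we obtain from \eqref{eq:BP} and \eqref{eq:W} that
\[
(\dt+\kappa)Y=\e^{-\gamma t}\bigl(g_{tt}-\tfrac14(\nu-\kappa)^2g+f(f+\zeta)g-R_{xx}\bigr)=0.
\]
As $Y|_{t=0}=0$, it follows that $Y=0$. The regularity statements are immediate from the formulas.
\end{proof}

Equation \eqref{eq:T} is a transport equation along the level lines of the stream function $g\sin z$. The next lemma shows that its solution remains smooth at the stagnation points on the boundary. The evenness assumption is what excludes logarithms.

\begin{lem}\label{lem:Lambda}
For even $h\in\rC^\infty([-1,1])$, the function
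\[
(\Lambda h)(z)=\int_{\pi/2}^z h\Bigl(\frac{\sin z}{\sin z'}\Bigr)\dd z',\qquad 0<z<\pi,
\]
extends smoothly to $[0,\pi]$. We have $(\Lambda h)(\pi)=-(\Lambda h)(0)=\frac\pi2h(0)$ and $\|\Lambda h\|_{\rC^N}\le C_N\|h\|_{\rC^{N+1}}$.
\end{lem}

\begin{proof}
The argument of $h$ lies in $(0,1]$, and the boundary values follow by dominated convergence. The estimate is clear on $[\frac\pi6,\frac{5\pi}6]$. By symmetry, it remains to treat $0<z\le\frac\pi6$. The part $z'\in[\frac\pi3,\frac\pi2]$ of the integral can be differentiated directly. Up to its sign, the remaining part is $J[h,\omega](\sin z)$, where
\[
J[h,\omega](\xi)=\int_\xi^{\xi_0}h(\xi/\xi')\,\omega(\xi')\dd\xi',\qquad \omega(\xi)=(1-\xi^2)^{-1/2},\qquad \xi_0=\tfrac{\sqrt3}2.
\]
We show that $\|J[h,\omega]\|_{\rC^N((0,\xi_0])}\le C_{N,\omega}\|h\|_{\rC^{N+1}}$ for every even $\omega\in\rC^\infty([-\xi_0,\xi_0])$.

The functions $h_1(r)=h'(r)/r$ and $\omega_1(\xi)=\omega'(\xi)/\xi$ are smooth and even, and $\|h_1\|_{\rC^N}\le\|h\|_{\rC^{N+2}}$. Differentiating and substituting $r=\xi/\xi'$, we find
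\[
J[h,\omega]'(\xi)=-h(1)\omega(\xi)+\int_{\xi/\xi_0}^1h_1(r)\,\omega(\xi/r)\dd r.
\]
The claim thus holds for $N=0,1$. Differentiating again and undoing the substitution gives
\[
J[h,\omega]''(\xi)=-h(1)\omega'(\xi)-\xi_0^{-1}\omega(\xi_0)\,h_1(\xi/\xi_0)+J[h_1,\omega_1](\xi).
\]
The claim now follows by induction on $N$.
\end{proof}

We call a smooth function of $(t,x)$ \emph{odd-harmonic} if its Fourier series in $x$ contains only the functions $\sin\ell x$ with odd $\ell$. Equivalently, it is odd in $x$ and changes sign under $x\mapsto x+\pi$.

\begin{lem}[Solution of the transport equation]\label{lem:transport}
There is $\eta_0>0$ with the following property. Let $I$ be a compact interval, $L\in\{1,3\}$, and $d\in\rC^\infty(I)$ with $d\ge\frac12$. Let $h$ and $R$ be odd-harmonic on $I\times\T$ with $\|h\|_{\rC^4}\le\eta_0$. If $L=3$, assume in addition that $h=R=0$ wherever $|\sin x|\le\frac9{10}$.

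Then \eqref{eq:T} with $g=d(t)\sin Lx+h$ has a smooth solution $\Theta$. It is $\pi$-periodic in $x$, is independent of $x$ for $z\in\{0,\pi\}$, and vanishes at those times at which $R$ vanishes identically. Moreover,
\[
\|\Theta\|_{\rC^N}\le C\|R\|_{\rC^{2N+6}},
\]
where $C$ depends only on $N$ and on bounds for $d$ and $h$ in $\rC^{2N+6}$.
\end{lem}

\begin{proof}
\step{1}{$R$ as a function of $g$}
For odd $\ell$, we have $\sin\ell x=\pm T_\ell(\sin x)$ with the Chebyshev polynomial $T_\ell$. Markov's inequality gives $|T_\ell^{(N)}|\le\ell^{2N}$ on $[-1,1]$. Hence every odd-harmonic function $\varphi$ is of the form $\hat\varphi(t,\sin x)$, where $\hat\varphi(t,\xi)$ is smooth on $I\times[-1,1]$, odd in $\xi$, and $\|\hat\varphi\|_{\rC^N}\le C_N\|\varphi\|_{\rC^{2N+2}}$. We choose $\eta_0$ so that $|\partial_\xi\hat h|\le\frac14$.

If $L=1$, then $\partial_\xi\hat g\ge\frac14$ on $[-1,1]$. Thus $\hat R=\Phi(t,\hat g)$ for a smooth function $\Phi(t,r)$, which is defined for $|r|\le|\hat g(t,1)|$ and is odd in $r$.

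If $L=3$, then $\hat g=d(t)(3\xi-4\xi^3)+\hat h$. This function vanishes at $\xi=\frac{\sqrt3}2$, and $\partial_\xi\hat g\le-2$ on $[\frac{\sqrt3}2,1]$. On this interval we can therefore write $\hat R=\Phi(t,\hat g)$. Since $\frac{\sqrt3}2<\frac9{10}$, the function $\Phi$ vanishes near $r=0$, and its odd extension in $r$ is smooth.

In both cases, the chain rule yields $\|\Phi\|_{\rC^N}\le C\|\hat R\|_{\rC^N}$, with $C$ depending on $N$ and $\|\hat g\|_{\rC^N}$.

\step{2}{Integration along streamlines}
Let $x\in\T$ if $L=1$, and $x\in[\frac\pi3,\frac{2\pi}3]$ if $L=3$. For these $x$ we have $R=\Phi(t,g)$, and we set
\[
\Theta(t,x,z)=\int_{\pi/2}^z(\partial_r\Phi)\Bigl(t,\frac{g(t,x)\sin z}{\sin z'}\Bigr)\dd z'.
\]
This is $\Lambda$ applied to the even function $\varrho\mapsto(\partial_r\Phi)(t,g(t,x)\varrho)$. Derivatives in $(t,x)$ commute with $\Lambda$ and preserve evenness. Lemma~\ref{lem:Lambda} thus shows that $\Theta$ is smooth, that it satisfies the asserted estimate, and that its boundary values are $\pm\frac\pi2\partial_r\Phi(t,0)$.

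With $\psi=g\sin z$, the definition has the form $\Theta=H(t,\psi,z)$, where $\dz H=(\partial_r\Phi)(t,\psi/\sin z)$. Consequently,
\[
\psi_x\Theta_z-\psi_z\Theta_x=\psi_x\,(\partial_r\Phi)(t,g)=R_x\sin z,
\]
which is \eqref{eq:T}. For $L=1$, the function $\Theta$ is $\pi$-periodic because $\partial_r\Phi$ is even. For $L=3$, it vanishes where $\sin x\le\frac9{10}$. We extend it by zero to $x\in[0,\pi]$ and then $\pi$-periodically. Equation \eqref{eq:T} persists, since $R=0$ on the added intervals and $(g,R)$ changes sign under $x\mapsto x+\pi$.
\end{proof}

\section{Parametric resonance and transfer between wave numbers}\label{sec:transfer}

In this section and the next, we take $\zeta=0$ and speak of admissible triples $(g,R,\Theta)$. If $ak^2+m>0$, the \emph{standing wave} with wave number $k$, coefficient $a$ and amplitude $A$ at time $t_0$ is the admissible triple
\[
g=A\cos\bigl(\sqrt{ak^2+m}\,(t-t_0)\bigr)\sin kx,\qquad R=ag,\qquad \Theta=a\bigl(z-\tfrac\pi2\bigr).
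\]
The following proposition turns a wave with wave number $3$ into a much larger one with wave number $1$. The horizontal variation of $\Theta$ needed for this is exponentially small in the duration. Here $m$ is treated as a small parameter, which will be justified by rescaling.

\begin{prop}\label{prop:transfer}
There exist constants $\eps,n_0,C,C_N>0$, $N\in\N_0$, with the following property. Let $|m|\le\eps^2$ and $\sigma\in[1,9]$, let $n\ge n_0$ be an integer, and set $\eta=\e^{-\eps n/4}$. Then there are $S\in(0,Cn]$, a number $A$ with $|A|\ge\eta^{-1}$, and an admissible triple on $[0,S]$ such that
\begin{enumerate}[(i)]
\item near $t=0$, it is the standing wave with wave number $3$, coefficient $1$ and amplitude $1$ at time $0$;
\item near $t=S$, it is the standing wave with wave number $1$, coefficient $\sigma$ and amplitude $A$ at time $S$;
\item $g$ and $R$ are odd-harmonic, and $\Theta=a(t)(z-\frac\pi2)+\Theta_1$, where $a\ge\frac12$ and $\Theta_1$ is $\pi$-periodic in $x$ and independent of $x$ for $z\in\{0,\pi\}$;
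\item for all $N$,
\[
\|a\|_{\rC^N}\le C_N,\qquad \|\Theta_1\|_{\rC^N}\le C_N\eta,\qquad \|g\|_{\rC^N}+\|R\|_{\rC^N}\le C_N|A|.
\]
\end{enumerate}
\end{prop}

\begin{proof}
We call a function \emph{free} if it is annihilated by $\dt^2-\partial_x^2+m$. If $g_0$ and $H$ are free and $\vartheta=\vartheta(t)$ is smooth, then
\begin{equation}\label{eq:switch}
g=g_0+\vartheta H_{xx}\quad\text{solves}\quad g_{tt}+mg=(g+R_1)_{xx},\quad\text{where } R_1=\vartheta''H+2\vartheta'H_t.
\end{equation}

\step{1}{Switching on the long wave}
Fix an odd-harmonic function $H^0(x)$ that is supported within distance $\frac1{10}$ of $\pm\frac\pi2$ and whose coefficient of $\sin x$ equals $-1$. Let $H$ be free with $(H,H_t)=(\eta H^0,0)$ at $t=\frac14$. On $[0,\frac14]$, this function is odd-harmonic and $\|H\|_{\rC^N}\le C_N\eta$. By finite speed of propagation, it is supported within distance $\frac7{20}$ of $\pm\frac\pi2$, where $|\sin x|\ge\cos\frac7{20}>\frac9{10}$.

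We use \eqref{eq:switch} on $[0,\frac14]$ with $g_0=\cos(\sqrt{9+m}\,t)\sin3x$ and $\vartheta(t)=\chi(4t)$. The cosine is at least $\frac12$ on this interval. For large $n$, Lemma~\ref{lem:transport} with $L=3$ provides $\Theta_1$ such that $(R_1,\Theta_1)$ solves \eqref{eq:T} and $\|\Theta_1\|_{\rC^N}\le C_N\eta$. Hence $(g,\,g+R_1,\,z-\frac\pi2+\Theta_1)$ is admissible. Both $R_1$ and $\Theta_1$ vanish near $t=0$ and near $t=\frac14$.

\step{2}{Selective amplification}
Choose a real function $\varphi\in\rC_c^\infty((0,\pi))$ with
\[
\int_0^\pi\varphi\dd\tau=0\quad\text{and}\quad\int_0^\pi|\varphi(\tau)-\cos2\tau|\dd\tau\le\tfrac1{20},
\]
and extend it $\pi$-periodically. Set $c(\tau)=\exp\bigl(2\eps\int_0^\tau\varphi\bigr)$. Define $\tau(t)$ by $\mathrm{d}\tau/\mathrm{d}t=c(\tau)$ and $\tau(\frac14)=0$, and put $a(t)=c(\tau(t))^2$. For small $\eps$, we have $\frac12\le a\le2$. All derivatives of $a$ are bounded, and $a=1$ near the times at which $\tau\in\pi\mathbb{Z}$.

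For $0\le\tau\le n\pi$, we continue the triple by \eqref{eq:uniform} and
\[
g=\sum_{\ell\text{ odd}}y_\ell(t)\sin\ell x,\qquad y_\ell''+(\ell^2a+m)y_\ell=0.
\]
This continuation is smooth, since $g$ is free near $t=\frac14$. Introduce $Z_\ell=c^{-1/2}(y_\ell'+\ri\ell c\,y_\ell)\,\e^{-\ri\ell\tau}$, viewed as a function of $\tau$. By Step~1, we have $Z_1(0)=\ri\eta$ and $|Z_\ell(0)|\le C_N\ell^{-N}$ for all $N$. A direct computation gives
\[
\frac{\mathrm{d}Z_\ell}{\mathrm{d}\tau}=-\eps\varphi(\tau)\,\e^{-2\ri\ell\tau}\,\overline{Z_\ell}-m\,c^{-3/2}\e^{-\ri\ell\tau}y_\ell.
\]
The last term is bounded by $C\eps^2|Z_\ell|$. Writing $Z_\ell^i=Z_\ell(i\pi)$, we deduce from Gronwall's inequality that
\[
Z_\ell^{i+1}=Z_\ell^i-\eps q_\ell\overline{Z_\ell^i}+O\bigl(\eps^2|Z_\ell^i|\bigr),\qquad q_\ell=\int_0^\pi\varphi(\tau)\,\e^{-2\ri\ell\tau}\dd\tau,
\]
uniformly in $\ell$ and $i$. Here $|q_1-\frac\pi2|\le\frac1{20}$, while $|q_\ell|\le\frac1{20}$ for $\ell\ge3$. We now fix $\eps\le\frac12$ so small that the remainder is at most $\frac\eps{20}|Z_\ell^i|$ and $1+\eps\ge\e^{3\eps/4}$. Then
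\begin{equation}\label{eq:period}
|Z_\ell^{i+1}|\le\bigl(1+\tfrac\eps{10}\bigr)|Z_\ell^i|\ \text{ for }\ell\ge3,\qquad
\bigl|Z_1^{i+1}-Z_1^i+\tfrac{\pi\eps}2\overline{Z_1^i}\bigr|\le\tfrac\eps{10}|Z_1^i|.
\end{equation}

Let $D_i=|\operatorname{Im}Z_1^i|-|\operatorname{Re}Z_1^i|$, so that $D_0=\eta$. The second inequality in \eqref{eq:period} implies
\[
D_{i+1}\ge D_i+\bigl(\tfrac\pi2-\tfrac{\sqrt2}{10}\bigr)\eps|Z_1^i|\ge D_i+\eps|Z_1^i|\ge(1+\eps)D_i.
\]
For $A_*=|Z_1^n|$, we conclude that $A_*\ge D_n\ge\eta^{-2}$ and that $|Z_1^i|\le A_*/\eps$ for $i\le n$. On the other hand, $(1+\frac\eps{10})^n\le\eta^{-1}\le\eta A_*$. Throughout this step, we therefore have
\begin{equation}\label{eq:modes}
|y_1|+|y_1'|\le CA_*,\qquad |y_\ell|+|y_\ell'|\le C_N\ell^{-N}\eta A_*\ \text{ for }\ell\ge3.
\end{equation}
The differential equation yields bounds of the same form for all higher derivatives.

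\step{3}{Switching off the short waves}
We continue with $a=1$. After a time of at most $2\pi$, we reach a time $t_1$ with $y_1'(t_1)=0$. Since $(y_1')^2+(1+m)y_1^2$ is conserved, $A_1=y_1(t_1)$ satisfies $C^{-1}A_*\le|A_1|\le CA_*$. The bounds \eqref{eq:modes} persist up to time $t_1+\frac14$.

On $[t_1,t_1+\frac14]$, we use \eqref{eq:switch} with
\[
g_0=y_1\sin x,\qquad H=-\sum_{\ell\ge3}\ell^{-2}y_\ell\sin\ell x,\qquad \vartheta(t)=1-\chi\bigl(4(t-t_1)\bigr).
\]
On this interval, $y_1/A_1=\cos(\sqrt{1+m}\,(t-t_1))\ge\frac12$, and $\|H/A_1\|_{\rC^N}\le C_N\eta$ by \eqref{eq:modes}. For large $n$, Lemma~\ref{lem:transport} with $L=1$ applies to $g/A_1$ and $R_1/A_1$. It provides $\Theta_1$ with $\|\Theta_1\|_{\rC^N}\le C_N\eta$, and we obtain an admissible triple as in Step~1. Near $t_1+\frac14$, we have $g=y_1\sin x$ and $R_1=\Theta_1=0$.

\step{4}{Adjusting the coefficient}
Finally, we continue this single mode by \eqref{eq:uniform} with $a(t)=1+(\sigma-1)\chi(t-t_1-1)$. Let $S$ be the first time after $t_1+3$ at which $y_1'=0$, and set $A=y_1(S)$. This step takes a bounded time, so $|A|$ is comparable to $A_*\ge\eta^{-2}$. In particular, $|A|\ge\eta^{-1}$ for large $n$. The remaining assertions follow from the construction and from \eqref{eq:modes}.
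\end{proof}

\section{Non-uniqueness of smooth solutions}\label{sec:nonunique}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m$ be as in Lemma~\ref{lem:reduction}, and let $J$ be a large integer.

\step{1}{Concatenation}
Set
\[
k_j=3^j,\qquad \lambda_j=j^4,\qquad c_j=\lambda_j/k_j,\qquad \eta_j=\e^{-\eps j^2/4}.
\]
For $j\ge J$, we apply Proposition~\ref{prop:transfer} with $m/\lambda_j^2$ in place of $m$, with $n=j^2$, and with $\sigma=c_{j-1}^2/c_j^2=9(1-1/j)^8$. Denote the outcome by $S_j$, $A_j$ and $(g^j,R^j,\Theta^j)$. Since $S_j/\lambda_j\le Cj^{-2}$, the times $t_j=\sum_{i\ge j}S_i/\lambda_i$ decrease to $0$, and $t_J<T$ for large $J$.

Define amplitudes by $\alpha_J=\eta_J$ and $\alpha_{j+1}=\alpha_j/A_j$. Then $|\alpha_j|\le\eta_{j-1}$ for all $j\ge J$. On $I_j=[t_{j+1},t_j]$, we set
\[
(g,R,\Theta)(t,x,z)=\bigl(\alpha_{j+1}g^j,\ \alpha_{j+1}c_j^2R^j,\ c_j^2\Theta^j\bigr)\bigl(\lambda_j(t-t_{j+1}),\,k_jx,\,z\bigr).
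\]
This triple is admissible for the parameter $m$. If $j>J$, then on both sides of $t_j$ it equals the standing wave with wave number $k_j$, coefficient $c_{j-1}^2$ and amplitude $\alpha_j$ at time $t_j$. The pieces thus fit together smoothly. For $t\ge t_J$, we continue by the corresponding standing wave with $j=J$.

\step{2}{Smoothness at $t=0$}
Write $\Theta=a(t)(z-\frac\pi2)+\Theta_1$ according to Proposition~\ref{prop:transfer}(iii). On $I_j$, we have $a\ge\frac12c_j^2\ge9^{-j}$ and, for all $N$,
\begin{equation}\label{eq:flat}
\|a\|_{\rC^N}\le C_N\,j^{4N+8}\,9^{-j},\qquad \|(g,R,\Theta_1)\|_{\rC^N}\le C_N\,3^{jN}\eta_{j-1}.
\end{equation}
The same bounds hold on $[t_J,T]$ with $j=J$, and the constants do not depend on $J$. The right-hand sides tend to $0$ as $j\to\infty$. Hence the triple extends smoothly by zero to $t\le0$, and each of its $\rC^N$-norms tends to $0$ as $J\to\infty$.

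Lemma~\ref{lem:reduction} now yields two smooth solutions. By \eqref{eq:data}, the data are as small as required if $J$ is large. Assertion (i) holds since $g(t_j,\cdot)=\alpha_j\sin k_jx\ne0$ for all $j$. As all $k_j$ are odd, the translation $x\mapsto x+\pi$ preserves $\Theta$ and changes the sign of $G$, $B$ and $P$. This gives (iii).

\step{3}{Stratification}
By \eqref{eq:ansatz},
\[
\dz\theta^\pm=a+\dz\Theta_1\mp P\cos z\quad\text{and}\quad|\dz v^\pm|^2\le G^2+B^2.
\]
On $I_j$, and on $[t_J,T]$ with $j=J$, we infer from \eqref{eq:BP} and \eqref{eq:flat} that
\[
|\dz\Theta_1|+|P|+|G|+|B|\le C\sup_{i\ge j}3^i\eta_{i-1}\le Ca\,\sup_{i\ge J}27^i\eta_{i-1}.
\]
The last supremum tends to $0$ as $J\to\infty$, and $a$ is bounded uniformly in $J$. Thus (ii) holds for large $J$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:continuum}]
In the preceding construction, let $T_*$ be the first time after $t_J$ at which the cosine in the final standing wave vanishes. Then $T_*\to0$ as $J\to\infty$. For $t>T_*$, we redefine the triple by
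\[
(g,R,\Theta)(t)=(-g,-R,\Theta)(2T_*-t).
\]
Near $T_*$, this agrees with the standing wave. We thus obtain a smooth admissible triple supported in $[0,2T_*]$.

The functions $B$ and $P$ also vanish for $t\ge2T_*$. If $\nu=\kappa$, this follows from $B=-f\e^{-\gamma t}\int_0^tg\dd t'$ and $P=-\e^{-\gamma t}\int_0^tR_x\dd t'$, since the integrands are odd about $T_*$. If $f=0$, then $B=0$, while $P$ has mean zero and satisfies $P_x=-G_t-\nu G$.

We have found two distinct solutions with common data, all supported in an arbitrarily short time interval and arbitrarily small in any given $\rC^N$-norm. For each $i\ge1$, translate such a pair into $[2^{-i}T,2^{1-i}T]$, with solutions and data of $\rC^i$-norm at most $2^{-i}$. Choosing one of the two solutions for each $i$ and summing gives a smooth solution. The data do not depend on the choices.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limits}]
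For fixed $\eps>0$, smooth solutions of both regularized systems are unique. Indeed, let $(v',w',\theta')$ be the difference of two solutions. In the non-hydrostatic case, the energy estimate and Gronwall's inequality apply to $\|v'\|_{\rL^2}^2+\eps^2\|w'\|_{\rL^2}^2+\|\theta'\|_{\rL^2}^2$. In the viscous case, they apply to $\|v'\|_{\rL^2}^2+\|\theta'\|_{\rL^2}^2$, because $\|w'\|_{\rL^2}\le C\|\nablaH v'\|_{\rL^2}$ allows us to absorb the terms containing $w'$.

The data are $\pi$-periodic in $x$. Hence so are the regularized velocities and their distributional limits. By Theorem~\ref{thm:main}(i) and (iii), neither $v^+$ nor $v^-$ is $\pi$-periodic on $(0,t)\times\Omega$.
\end{proof}

\section{Gevrey regularity}\label{sec:gevrey}

Throughout this section, $f\ne0$ and $\nu=\kappa$, so that $m=f^2$. We begin with the two corrections announced in the introduction.

\begin{lem}\label{lem:algebra}
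{\rm(i)} Let $c>0$, $\sL=\dt^2+c^2\partial_x^2+f^2$ and $\Gamma(\varphi,\psi)=\varphi_t\psi_t+c^2\varphi_x\psi_x$. For smooth $g_0$, set
\[
E=\Gamma(g_0,g_0)+f^2g_0^2,\qquad D=-\frac{\sL g_0}{2E},\qquad g=g_0+Dg_0^2.
\]
If $E$ and $1+Dg_0$ have no zeros, then $\sL g=Vg$, where
\[
V=\frac{2D\,\sL g_0+4\Gamma(D,g_0)+g_0(\sL-4f^2)D}{1+Dg_0}.
\]

{\rm(ii)} Let $g$, $V$ and $a=a(t)$ be smooth, with $g_{tt}-ag_{xx}+f^2g=Vg$ and $\int_\T g_x^2\dd x>0$. Then $g$ forms an admissible quadruple with
\begin{gather*}
R=ag+\mu g^3,\qquad \Theta=a\bigl(z-\tfrac\pi2\bigr)-3\mu g^2\sin z\cos z,\\
\zeta=\frac{\mu(6g_x^2+3gg_{xx})-V}{f},\qquad\text{where}\quad \mu(t)=\frac{\int_\T V\dd x}{3\int_\T g_x^2\dd x}.
\end{gather*}
\end{lem}

\begin{proof}
(i) We have $\sL(g_0^2)=2g_0\sL g_0+2E-3f^2g_0^2$. Hence
\[
\sL g=\sL g_0+2DE+g_0\bigl(2D\,\sL g_0+4\Gamma(D,g_0)+g_0(\sL-4f^2)D\bigr).
\]
The first two terms cancel, and $g=g_0(1+Dg_0)$.

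(ii) Equation \eqref{eq:W} follows from $(g^3)_{xx}=g(6g_x^2+3gg_{xx})$. An integration by parts shows that $\zeta$ has mean zero. Finally, the pair $(g^3,-3g^2\sin z\cos z)$ solves \eqref{eq:T} by direct computation, and so does \eqref{eq:uniform}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gevrey}]
\step{1}{Gevrey norms}
Fix $r\in(1,s)$, put $\delta=s-r$, and take $\chi\in\rG^r$. For a function $\varphi$ on $I\times\T$ and $\rho>0$, set
\[
[\varphi]_\rho=\sup_{I\times\T}\ \sum_{i,l\ge0}\frac{\rho^{i+l}}{(i!\,l!)^r}\,|\dt^i\partial_x^l\varphi|.
\]
By the Leibniz rule, this norm is submultiplicative. In particular, $[(1+\varphi)^{-1}]_\rho\le2$ if $[\varphi]_\rho\le\frac12$. First order derivatives satisfy $[\partial\varphi]_{\rho/2}\le C\rho^{-1}[\varphi]_\rho$, and integration over $\T$ is bounded. Since $\rho^{-N}\le(N!)^\delta\exp(\delta\rho^{-1/\delta})$, we have
\begin{equation}\label{eq:gevrey}
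|\partial^\alpha\varphi|\le(|\alpha|!)^s\exp\bigl(\delta\rho^{-1/\delta}\bigr)\,[\varphi]_\rho\quad\text{for all }\alpha.
\end{equation}

\step{2}{Parameters}
Choose $\beta\in(0,\frac14)$ with $3\beta/\delta<1-2\beta$, and an integer $q>2/\delta$. For $j\ge J$, with $J$ large, set
\[
k_j=3^{j^q},\qquad c_j=k_j^{-2\beta},\qquad \tau_j=j^{-2},\qquad t_j=5\sum_{i\ge j}\tau_i-3\tau_j.
\]
The intervals $I_j=[t_j-2\tau_j,t_j+2\tau_j]$ and $I_j'=[t_j+2\tau_j,t_j+3\tau_j]$ are adjacent in the order $\dots,I_j,I_j',I_{j-1},\dots$, and they accumulate at $0$. Define the affine functions
\begin{align*}
S_j^-(t)&=-k_j^{1-\beta}-(c_j^2k_{j+1}^2-f^2)^{1/2}(t-t_j),\\
S_j^+(t)&=-k_j^{1-\beta}+(c_j^2k_j^2-f^2)^{1/2}(t-t_j).
\end{align*}
Both $g_j^-=\e^{S_j^-}\sin k_{j+1}x$ and $g_j^+=\e^{S_j^+}\sin k_jx$ are annihilated by the operator $\sL$ with $c=c_j$.

In the estimates, we write $k=k_j$, and $o(1)$ refers to $j\to\infty$. Note that $k_{j\pm1}=k^{1+o(1)}$ and $\tau_j=k^{o(1)}$. Let $\rho$ be a fixed positive multiple of $k^{-3\beta}$. It is halved at each of the boundedly many differentiations below. We call a family of functions $\varphi$, indexed by $j$,
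\begin{align*}
&\text{\emph{moderate} if }\ [\varphi]_\rho\le\exp\bigl(k^{1-3\beta+o(1)}\bigr),\\
&\text{\emph{negligible} if }\ [\varphi]_\rho\le\exp\bigl(-k^{1-2\beta+o(1)}\bigr).
\end{align*}
Both classes are stable under sums, products and derivatives. The product of a moderate and a negligible family is negligible. Powers of $k$, the functions $\sin k_jx$ and $\sin k_{j+1}x$, and translates of $\chi(t/\tau_j)$ are moderate. Moreover, $\e^{S_j^\pm}$ is negligible on $I_j$.

\step{3}{Changing the wave number}
On $I_j$, we put $a=-c_j^2$ and
\[
g_0=\Bigl(1-\chi\Bigl(\frac{t-t_j}{\tau_j}-1\Bigr)\Bigr)g_j^-+\chi\Bigl(\frac{t-t_j}{\tau_j}+2\Bigr)g_j^+.
\]
We define $g$ and $V$ by Lemma~\ref{lem:algebra}(i) where $|t-t_j|\ge\tau_j$, and we set $g=g_0$ and $V=0$ where $|t-t_j|\le\tau_j$. The two definitions agree near the junctions, because $\sL g_0=0$ wherever the cut-offs are locally constant. We then complete $g$ to an admissible quadruple by Lemma~\ref{lem:algebra}(ii). For $|t-t_j|\le\tau_j$, this gives $\mu=\zeta=0$.

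We have to check the hypotheses of Lemma~\ref{lem:algebra} on the two intervals where $\tau_j\le|t-t_j|\le2\tau_j$. On each of them, the cut-off in front of the wave with the larger amplitude equals $1$. Call this wave $\e^S\sin k'x$, and write
\[
g_0=\e^S(\sin k'x+h).
\]
The function $h$ is the product of a cut-off, a sine and the factor $\exp(-|S_j^+-S_j^-|)$. The exponent of this factor is affine, with slope of modulus $k^{1-2\beta+o(1)}$, and it is at most $-k^{1-2\beta+o(1)}$. Hence $h$ is negligible.

For $h=0$, we would have $\sL g_0=0$ and, since $(S')^2+f^2=(c_jk')^2$, also $E=(c_jk')^2\e^{2S}$. It follows that
\[
\e^{-S}\sL g_0\quad\text{and}\quad\e^{-2S}E-(c_jk')^2
\]
are negligible. As $c_jk'\ge1$, we get $E>0$ for large $J$, and $\e^SD$ is negligible. Consequently, $Dg_0$ is negligible, so $1+Dg_0$ has no zeros. The factors $\e^{\pm S}$ cancel in each term of the numerator of $V$. Therefore $V$ is negligible, and so is $\e^{-S}g-\sin k'x$.

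In particular, $\e^{-2S}\int_\T g_x^2\dd x-\pi(k')^2$ is negligible. Thus Lemma~\ref{lem:algebra}(ii) applies, and $\e^{2S}\mu$ is negligible. We conclude that
\begin{equation}\label{eq:negligible}
g,\quad \mu g^2\quad\text{and}\quad\zeta\quad\text{are negligible on }I_j.
\end{equation}

\step{4}{Amplification}
On $I_j'$, $j>J$, we set $\vartheta(t)=\chi\bigl((t-t_j)/\tau_j-2\bigr)$ and
\[
S=(1-\vartheta)S_j^++\vartheta S_{j-1}^-,\qquad g=\e^S\sin k_jx,\qquad a=-\frac{S''+(S')^2+f^2}{k_j^2}.
\]
Then $g_{tt}-ag_{xx}+f^2g=0$, so \eqref{eq:uniform} and $\mu=\zeta=0$ give an admissible quadruple. Near the endpoints of $I_j'$, it is given by the same formulas as on $I_j$ and $I_{j-1}$. To the right of $I_J$, we continue by $g=g_J^+$, $a=-c_J^2$ and $\mu=\zeta=0$.

Let $\rho'=\tau_j/C$, with $C$ large depending only on $\chi$. On $I_j'$, we have
\[
S\le-k^{1-\beta+o(1)}\quad\text{and}\quad[S]_{\rho'}\le k^{1-\beta+o(1)}.
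\]
The second bound implies
\begin{equation}\label{eq:a}
[a]_{\rho'/4}\le k^{-2\beta+o(1)}.
\end{equation}
This estimate also holds on $I_j$, where $a=-k^{-4\beta}$.

The terms of positive order in the sum defining $[S]_\rho$ add up to at most $(\rho/\rho')[S]_{\rho'}\le k^{1-4\beta+o(1)}$. That sum is submultiplicative at each fixed time $t_0$. Expanding $\e^S=\e^{S(t_0)}\e^{S-S(t_0)}$ there, we get
\[
[\e^S]_\rho\le\exp\bigl(\sup S+k^{1-4\beta+o(1)}\bigr).
\]
Hence $g$ is negligible on $I_j'$ as well.

\step{5}{Conclusion}
Since $3\beta/\delta<1-2\beta$, every negligible family satisfies $\exp(\delta\rho^{-1/\delta})[\varphi]_\rho\to0$. Since $q>2/\delta$, we have
\[
\exp\bigl(\delta(\rho'/4)^{-1/\delta}\bigr)=\exp\bigl(Cj^{2/\delta}\bigr)=k^{o(1)}.
\]
We combine \eqref{eq:gevrey} with \eqref{eq:negligible}, \eqref{eq:a} and Step~4. This gives numbers $\eps_j\to0$ such that
\[
|\partial^\alpha(g,\mu g^2,\zeta,a)|\le\eps_j\,(|\alpha|!)^s\quad\text{on }(I_j\cup I_j')\times\T
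\]
for all $j>J$ and all $\alpha$. The remaining pieces of the construction are of class $\rG^s$ too. These four functions therefore extend to elements of $\rG^s([0,T]\times\T)$ that vanish to infinite order at $t=0$. By the formulas in Lemma~\ref{lem:algebra}(ii), the same is true of $R$ and $\Theta$.

Lemma~\ref{lem:reduction} yields two solutions of class $\rG^s$ with the same data of class $\rG^s$. Their velocities differ at all times $t_j\le T$, since $g(t_j,\cdot)\ne0$.
\end{proof}

\end{document}
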